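\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newenvironment{pf}[1][Proof]
 {\par\smallskip\noindent{\bf #1:}\ }{\qed\par\medskip}

\begin{document}

\title{A short proof of the analyticity\\
of reduced densities and density matrices\\
of molecules.}
\author{Claude}
\date{Autonomous unpublished manuscript}
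\maketitle

\begin{abstract}
Jecko and No\^us showed that the reduced densities, the reduced density matrices and the current density of any bound state of a molecule with fixed nuclei are real analytic away from collisions. We give a short proof of this result, on the same domains and for every eigenvalue. We displace the electrons inside a thin tube of the configuration space. The displaced bound state solves a coercive Dirichlet problem, and a Neumann series shows that it depends analytically on the displacement. Neither pseudo-differential operators nor estimates on higher derivatives are needed.
\end{abstract}

\section{Introduction.}
\label{s:intro}

Quantum chemistry seldom works with the full wave function of a molecule. It uses reduced densities and density matrices, in which most electrons are integrated out. The wave function has cusps where particles meet, and the integration runs across these cusps. Nevertheless the reduced objects are real analytic on large sets. The aim of this paper is to prove this known fact in an elementary way.

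Let $N>1$ be the number of electrons. The nuclei have charges $Z_1,\dots,Z_L>0$ and sit at distinct points $R_1,\dots,R_L$ of $\R^3$. Writing $X=(X_1;\dots;X_N)\in\R^{3N}$, the Hamiltonian is $H=-\Delta+V$, with
\begin{equation}\label{eq:V}
V(X)\ =\ \sum_{1\le i<j\le N}\frac1{|X_i-X_j|}\ -\ \sum_{i=1}^N\sum_{\ell=1}^L\frac{Z_\ell}{|X_i-R_\ell|}\ +\ E_0\,,
\end{equation}
where the constant $E_0$ is the nuclear repulsion. Hardy's inequality (cf.\ \cite{rs}, p.~169) states, with $\rL^2$-norms, that
\begin{equation}\label{eq:hardy}
\bigl\|\,|\cdot-t|^{-1}f\bigr\|\ \le\ 2\,\|\nabla f\|\qquad\text{for } f\in\rW^{1,2}(\R^3),\ t\in\R^3.
\end{equation}
Applied in one electronic variable at a time, it shows that each term of $V$ is a bounded operator from $\rW^{1,2}(\R^{3N})$ to $\rL^2(\R^{3N})$. Throughout, $\psi\in\rW^{2,2}(\R^{3N})$ satisfies $H\psi=E\psi$ for some $E\in\R$. The eigenvalue $E$ need not be isolated, and no symmetry or decay of $\psi$ is assumed.

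For $0<k<N$, we split $X=(x;y)\in\R^{3k}\times\R^{3(N-k)}$. The {\em $k$-particle reduced density matrix} and the {\em $k$-particle reduced density} are
\[
\gamma_k(x;x')\ =\ \int\overline{\psi(x;y)}\,\psi(x';y)\,dy
\qquad\text{and}\qquad
\rho_k(x)\ =\ \int|\psi(x;y)|^2\,dy\,.
\]
With $k=1$, the {\em reduced current density} is
\[
C(x)\ =\ \Im\int\overline{\nabla_x\psi(x;y)}\,\psi(x;y)\,dy\,.
\]
For $m\ge1$, let $\cU^{(1)}_m$ be the open set of those $(z_1;\dots;z_m)\in\R^{3m}$ for which the points $z_1,\dots,z_m,R_1,\dots,R_L$ are pairwise distinct. Let $\cU^{(2)}_k$ be the set of those $(x;x')\in\cU^{(1)}_k\times\cU^{(1)}_k$ for which $x_i\ne x'_j$ for all $i,j$. In other words, $\cU^{(2)}_k=\cU^{(1)}_{2k}$.

The analyticity of $\rho_1$ on $\cU^{(1)}_1$ is due to Fournais, M.~and T.~Hoffmann-Ostenhof, and \O stergaard S\o rensen \cite{fhhs1,fhhs2}, and Jecko \cite{j} gave a second proof. That of $\gamma_1$ on $\cU^{(2)}_1$ is due to Hearnshaw and Sobolev \cite{hs}. The general case was obtained by Jecko and No\^us. Here are their three main results, which we shall prove again.

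\begin{theorem}\label{th:current}{\rm\cite{jn}.}
The current density $C$ is real analytic on $\R^3\setminus\{R_1,\dots,R_L\}$.
\end{theorem}

\begin{theorem}\label{th:rho}{\rm\cite{jn}.}
If $0<k<N$, then $\rho_k$ is real analytic on $\cU^{(1)}_k$.
\end{theorem}

\begin{theorem}\label{th:gamma}{\rm\cite{jn}.}
If $0<k<N$, then $\gamma_k$ is real analytic on $\cU^{(2)}_k$.
\end{theorem}

The proof runs as follows. We take diffeomorphisms $\Phi_a$ of $\R^{3N}$, depending on a small parameter $a$, that preserve all collisions, translate $x$ near a given point, and equal the identity outside a tube $T=B\times\R^{3(N-k)}$, where $B$ is a small ball. The function $\psi\circ\Phi_a$ solves an equation that is analytic in $a$, and its values outside $T$ do not depend on $a$. As $T$ is thin, this Dirichlet problem is uniquely solvable, whatever $E$ may be. Solving it gives the formula
\[
\psi\circ\Phi_a\ =\ \psi-K_a^{-1}A_a\psi\,,
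\]
in which $A_a$ and $K_a$ are bounded operators, analytic in $a$. Fubini's theorem and a change of variables then yield the three theorems at once.

Let us compare this with the earlier proofs. In \cite{fhhs2,hs}, the integral is split by a partition of unity adapted to clusters of electrons, and derivatives of $\psi$ of every order along cluster directions are estimated by induction on nested open sets. In \cite{j,jn}, $H$ is conjugated by an $x$-dependent unitary operator acting on the variable $y$. One checks that the new operator is elliptic, builds a pseudo-differential parametrix to get smoothness in $x$, and then runs a vector-valued version of H\"ormander's induction for analytic regularity. For $\gamma_k$, two auxiliary equations in the variables $(x;x';y)$ are also needed. None of these steps occurs below. The reason is that our equation contains no derivative with respect to $a$, the variable in which analyticity is proved. Another short argument was recently given by Lauritsen, Lewin and Oldenburg \cite{llo}, who translate the centre of mass. It requires an everywhere analytic external potential, which excludes point nuclei, and it does not apply to density matrices.

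Two ideas are borrowed. The first is Hunziker's \cite{hu}: if all particles are moved by one vector field, the Coulomb potential depends analytically on that field. It was brought to the present problem in \cite{j,jn}, and our vector field is of the kind used there. The second is the ``parameter trick'', which derives the regularity of a solution from the regular dependence of a transformed equation on a parameter. We refer to Angenent \cite{a} and, for the truncated translations that we use, to Escher, Pr\"uss and Simonett \cite{eps} (see also \cite{sh}). A related approach to partial analyticity, by complexification, is found in \cite{kn}. Our contribution is to combine the two ideas, by truncating Hunziker's deformation in a way that still preserves collisions and confines it to a tube on which $H-E$ is coercive.

Section~\ref{s:tools} lists the standard facts that we use. In Section~\ref{s:displaced}, we prove the analyticity of $a\mapsto\psi\circ\Phi_a$. Theorems~\ref{th:current}, \ref{th:rho} and~\ref{th:gamma} are deduced in Section~\ref{s:proof}. Section~\ref{s:ext}, which is not needed for them, treats more general Hamiltonians.

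\section{Notation and basic tools.}
\label{s:tools}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $\rL^2$-norms and scalar products, the latter being linear on the right. We set $\cW=\rW^{1,2}(\R^{3N})$, with $\|u\|_\cW^2=\|\nabla u\|^2+\|u\|^2$. An integer $0<k<N$ is fixed, and $p=N-k$.

\medskip\noindent{\bf Power series.}
Let $Q_s=\,]-s;s[^{\,n}$. A map $h$, defined near $0\in\R^n$ and with values in a Banach space, is {\em analytic at $0$} if, for some $s>0$,
\begin{equation}\label{eq:series}
h(a)=\sum_{\alpha\in\N^n}a^\alpha h_\alpha\quad\text{for } a\in Q_s\,,\qquad\text{with}\quad\sum_{\alpha\in\N^n}s^{|\alpha|}\|h_\alpha\|<\infty\,.
\end{equation}
It is then real analytic on all of $Q_s$. Analyticity is preserved by sums and by bounded linear, bilinear or sesquilinear maps. Suppose that $h$ takes values in a unital Banach algebra and that $h(0)=0$. For small $s$, the last sum in \eqref{eq:series} is less than $1$. Inserting $h$ in the geometric and binomial series, we see that $(1+h)^{-1}$ and $(1+h)^{-1/2}$ are analytic at $0$. In particular, if $K$ is analytic at $0$ and $K(0)$ is invertible, then $a\mapsto K(a)^{-1}$ is analytic at $0$.

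\medskip\noindent{\bf Lax--Milgram lemma.}
A bounded operator $K$ on a Hilbert space is invertible if $\Re\langle u,Ku\rangle\ge\kappa\|u\|^2$ for some $\kappa>0$ and all $u$.

\medskip\noindent{\bf Pointwise values.}
A weak solution of $(-\Delta+V)u=Eu$ is smooth on any open set where $V$ is smooth (Weyl's lemma, cf.\ \cite{rs}, Section~IX.6). We always use the representative of $\psi$ that is smooth on $\cU^{(1)}_N$. It agrees there with the continuous representative used in \cite{jn}. If $x\in\cU^{(1)}_k$, then $(x;y)\in\cU^{(1)}_N$ for almost all $y$. Thus the integrands defining $C$, $\rho_k$ and $\gamma_k$ make sense at every point of the domains in the theorems. We shall use only the continuity of $\psi$ and $\nabla\psi$ on $\cU^{(1)}_N$, and only in order to pass from ``almost everywhere'' to ``everywhere''.

\section{The displaced bound state.}
\label{s:displaced}

\subsection{Framework.}

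By \eqref{eq:hardy}, the sesquilinear form
\[
q(w,u)\ =\ \langle\nabla w,\nabla u\rangle+\langle w,(V-E)u\rangle
\]
is bounded on $\cW$. The equation $H\psi=E\psi$ gives
\begin{equation}\label{eq:weak}
q(w,\psi)=0\qquad\text{for all } w\in\cW.
\end{equation}
Let $x^0\in\R^{3k}$ and let $B\subset\R^{3k}$ be the open ball of centre $x^0$ and radius $r$. We denote by $\cW_T$ the closed subspace of $\cW$ formed by the functions that vanish almost everywhere outside the tube $T=B\times\R^{3p}$.

\begin{lemma}\label{l:tube}
If $r$ is small enough, then $q(u,u)\ge\frac12\|u\|_\cW^2$ for all $u\in\cW_T$.
\end{lemma}

\begin{pf}
On $T$ we have $|x_1-x_1^0|<r$. So $\|u\|\le2r\|u\|_\cW$ for $u\in\cW_T$, by \eqref{eq:hardy}. If $c$ is the norm of $V-E-1$ as an operator from $\cW$ to $\rL^2$, we get
\[
q(u,u)\ =\ \|u\|_\cW^2+\langle u,(V-E-1)u\rangle\ \ge\ (1-2rc)\,\|u\|_\cW^2\,.
\]
It suffices that $4rc\le1$.
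\end{pf}

We fix such a radius $r$.

\subsection{A truncated twist.}
\label{ss:twist}

Take $\chi\in C_c^\infty(B;\R)$ with $\chi=1$ near $x^0$, and functions $\tau_1,\dots,\tau_m\in C_c^\infty(\R^3;\R)$ that vanish at $R_1,\dots,R_L$. For $a=(a_1;\dots;a_m)\in\R^{3m}$, $t\in\R^3$ and $X=(x;y)\in\R^{3N}$, we set
\begin{equation}\label{eq:Phi}
v_a(t)=\sum_{j=1}^m\tau_j(t)\,a_j\,,\qquad
\Phi_a(X)=X+\chi(x)\,\bigl(v_a(X_1);\dots;v_a(X_N)\bigr).
\end{equation}
Note that all $N$ electrons are moved, and that the factor $\chi(x)$ is the same for each of them.

Let $\Phi_a'$ be the Jacobian matrix of $\Phi_a$. Then $\Phi_a'-I$ is linear in $a$, with coefficients that are bounded functions of $X$. We only consider $a$ so small that its norm is at most $1/2$ everywhere. By the contraction principle and the inverse function theorem, $\Phi_a$ is then a diffeomorphism of $\R^{3N}$, with $\det\Phi_a'>0$ and with $\Phi_a'$ and $(\Phi_a')^{-1}$ bounded. Hence composition with $\Phi_a$ or $\Phi_a^{-1}$ preserves $\cW$, and we may define
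\[
q_a(w,u)\ =\ q\bigl(w\circ\Phi_a^{-1},\,u\circ\Phi_a^{-1}\bigr)\qquad\text{for } w,u\in\cW.
\]

\begin{lemma}\label{l:form}
The map $a\mapsto q_a$ is analytic at $0$, with values in the Banach space of bounded sesquilinear forms on $\cW$.
\end{lemma}

\begin{pf}
Let $M_a$ be the transpose of $(\Phi_a')^{-1}$ and let $J_a=\det\Phi_a'$. A change of variables gives
\begin{equation}\label{eq:qa}
q_a(w,u)\ =\ \int\Bigl(\overline{M_a\nabla w}\cdot M_a\nabla u+(V\circ\Phi_a-E)\,\overline w\,u\Bigr)J_a\,dX\,.
\end{equation}
By Section~\ref{s:tools}, $J_a$ and the entries of $M_a$ are analytic at $0$ with values in $\rL^\infty(\R^{3N})$.

For the potential, we argue as in \cite{hu}. Let $\cD$ be the finite set of the maps $\delta(X)=t-t'$, where $(t;t')$ is $(X_i;X_j)$ with $i<j$, or $(X_i;R_\ell)$. Then $V-E_0$ is a linear combination of the functions $|\delta|^{-1}$, $\delta\in\cD$. Since $v_a(R_\ell)=0$, we have in both cases, outside the null set $\{\delta=0\}$,
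\begin{equation}\label{eq:delta}
\delta\circ\Phi_a=\delta+|\delta|\,\theta_a\,,\qquad\text{where}\quad
\theta_a(X)=\chi(x)\sum_{j=1}^m\frac{\tau_j(t)-\tau_j(t')}{|t-t'|}\,a_j\,.
\end{equation}
The $\tau_j$ are Lipschitz, so $\theta_a$ is linear in $a$ with coefficients in $\rL^\infty$. Therefore, in
\[
|\delta\circ\Phi_a|^{-1}\ =\ |\delta|^{-1}\,\Bigl(1+2\,\frac{\delta}{|\delta|}\cdot\theta_a+\theta_a\cdot\theta_a\Bigr)^{-1/2},
\]
the last factor is analytic at $0$ with values in the Banach algebra $\rL^\infty$.

Thus \eqref{eq:qa} is a finite sum of terms $\langle S_1w,h(a)S_2u\rangle$, where $h$ is analytic at $0$ with values in $\rL^\infty$, and each of $S_1$, $S_2$ is the identity, a first partial derivative, or the multiplication by some $|\delta|^{-1}$. These operators are bounded from $\cW$ to $\rL^2$, by \eqref{eq:hardy}. The lemma follows.
\end{pf}

\subsection{Analyticity in the displacement.}

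\begin{proposition}\label{p:key}
The map $a\mapsto\psi\circ\Phi_a\in\cW$ is analytic at $0$.
\end{proposition}

\begin{pf}
By Riesz' theorem, the relation
\[
\langle w,A_au\rangle_\cW\ =\ q_a(w,u)\qquad\text{for } w\in\cW_T,\ u\in\cW
\]
defines a bounded operator $A_a:\cW\to\cW_T$. Let $K_a:\cW_T\to\cW_T$ be its restriction. Both are analytic at $0$ in operator norm, by Lemma~\ref{l:form}. Since $q_0=q$, Lemma~\ref{l:tube} and the Lax--Milgram lemma show that $K_0$ is invertible. So $K_a^{-1}$ exists for small $a$ and is analytic at $0$.

Let $\psi_a=\psi\circ\Phi_a$. By \eqref{eq:weak}, $q_a(w,\psi_a)=q(w\circ\Phi_a^{-1},\psi)=0$ for all $w\in\cW$, so that $A_a\psi_a=0$. Moreover $\psi_a-\psi\in\cW_T$, because $\Phi_a$ is the identity outside $T$. Hence $K_a(\psi_a-\psi)=-A_a\psi$, that is,
\[
\psi_a\ =\ \psi-K_a^{-1}A_a\psi\,.
\]
The right hand side is analytic at $0$.
\end{pf}

\begin{remark}
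Without the cut-off $\chi$, we would have to invert $H-E$ on the whole space, where it has a kernel. Thanks to $\chi$, the position of $E$ in the spectrum of $H$ plays no role.
\end{remark}

\section{Proof of the main results.}
\label{s:proof}

We call {\em selection} a map $\pi:\R^{3m}\to\R^{3k}$ of the form $\pi z=(z_{j_1};\dots;z_{j_k})$, with distinct indices $j_1,\dots,j_k$. It sends $\cU^{(1)}_m$ into $\cU^{(1)}_k$. Let $\cG$ be the set formed by $\psi$ and the components of $\nabla_x\psi$. The three theorems are special cases of the following statement.

\begin{proposition}\label{p:all}
Let $m\ge k$, let $\pi,\pi'$ be selections, and let $g,g'\in\cG$. Then the integral
\[
\Gamma(z)\ =\ \int_{\R^{3p}}\overline{g(\pi z;y)}\;g'(\pi'z;y)\,dy
\]
converges absolutely for every $z\in\cU^{(1)}_m$, and $\Gamma$ is real analytic on $\cU^{(1)}_m$.
\end{proposition}

Fix $z^0\in\cU^{(1)}_m$. As the points $z^0_1,\dots,z^0_m,R_1,\dots,R_L$ are distinct, we can choose each $\tau_j$ in \eqref{eq:Phi} equal to $1$ near $z_j^0$ and to $0$ near all the other points of this list. For $y\in\R^{3p}$, let
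\[
F_a(y)\ =\ \bigl(y_1+v_a(y_1);\dots;y_p+v_a(y_p)\bigr).
\]
For small $a$, this is a diffeomorphism of $\R^{3p}$ with positive Jacobian, for the same reason as $\Phi_a$. It does not depend on any selection.

\begin{lemma}\label{l:slice}
Let $\pi$ be a selection and $g\in\cG$. There are $s>0$ and a ball $B_0$ centred at $\pi z^0$ such that, for almost every $x\in B_0$, the map $a\mapsto g(x+\pi a;F_a(\cdot))$ is real analytic from $Q_s$ to $\rL^2(\R^{3p})$.
\end{lemma}

\begin{pf}
We use Section~\ref{s:displaced} with $x^0=\pi z^0$. If $B_0$ is small, then $\chi(x)=1$ and $v_a(x_i)=a_{j_i}$ for $x\in B_0$ and $1\le i\le k$. This means that
\[
\Phi_a(x;y)=\bigl(x+\pi a;F_a(y)\bigr)\qquad\text{on } B_0\times\R^{3p}.
\]
In particular, $(\nabla_x\psi)\circ\Phi_a=\nabla_x(\psi\circ\Phi_a)$ on this set. So Proposition~\ref{p:key} provides $s>0$ and an expansion in $\rL^2(B_0\times\R^{3p})$,
\begin{equation}\label{eq:expansion}
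g\circ\Phi_a=\sum_\alpha a^\alpha g_\alpha\quad\text{for } a\in Q_s\,,\qquad\text{with}\quad\sum_\alpha s^{|\alpha|}\|g_\alpha\|<\infty\,.
\end{equation}
Shrinking $B_0$ and $s$, we may assume that $B_0+\pi Q_s\subset\cU^{(1)}_k$ and that $F_a$ is a diffeomorphism with positive Jacobian for $a\in Q_s$.

By Fubini's theorem and Minkowski's inequality, $x\mapsto\sum_\alpha s^{|\alpha|}\|g_\alpha(x;\cdot)\|$ belongs to $\rL^2(B_0)$, hence is finite almost everywhere. For almost every $x$, the right hand side of
\begin{equation}\label{eq:slice}
g\bigl(x+\pi a;F_a(\cdot)\bigr)\ =\ \sum_\alpha a^\alpha g_\alpha(x;\cdot)
\end{equation}
is therefore a real analytic map from $Q_s$ to $\rL^2(\R^{3p})$. For each fixed $a\in Q_s$, the equality \eqref{eq:slice} holds for almost every $x$, by \eqref{eq:expansion}. Thus, for almost every $x$, it holds for all $a\in Q_s$ with rational coordinates.

Fix an $x$ with both properties, and let rational points $a^{(n)}$ tend to an arbitrary $a\in Q_s$. Along this sequence, the right hand side of \eqref{eq:slice} tends in $\rL^2$ to its value at $a$. The left hand side tends almost everywhere to its value at $a$, because $g$ is continuous on $\cU^{(1)}_N$ and $(x+\pi a;F_a(y))\in\cU^{(1)}_N$ for almost all $y$. So \eqref{eq:slice} holds for all $a\in Q_s$.
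\end{pf}

\begin{pf}[Proof of Proposition~\ref{p:all}]
We apply Lemma~\ref{l:slice} to $(\pi;g)$ and to $(\pi';g')$, and keep the smaller $s$. The preimage of a null set under a selection is a null set. Hence we can pick $z\in z^0+Q_s$ such that the conclusion of the lemma holds at $x=\pi z$ for $(\pi;g)$ and at $x=\pi'z$ for $(\pi';g')$. For $a\in Q_s$, the change of variables $F_a$ gives
\[
\Gamma(z+a)\ =\ \Bigl\langle g\bigl(\pi z+\pi a;F_a(\cdot)\bigr)\,,\ (\det F_a')\;g'\bigl(\pi'z+\pi'a;F_a(\cdot)\bigr)\Bigr\rangle\,.
\]
The Jacobian $\det F_a'$ is a polynomial in $a$ with coefficients in $\rL^\infty(\R^{3p})$, and the other two factors are real analytic on $Q_s$ with values in $\rL^2(\R^{3p})$. Thus the integral converges absolutely and $\Gamma$ is real analytic on $z+Q_s$. This open set contains $z^0$, which was an arbitrary point of $\cU^{(1)}_m$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:current}]
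Take $m=k=1$, $\pi=\pi'=\mathrm{id}$, $g'=\psi$, and let $g$ be a component of $\nabla_x\psi$. The corresponding component of $C$ is $\Im\Gamma$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:rho}]
Take $m=k$, $\pi=\pi'=\mathrm{id}$ and $g=g'=\psi$. Then $\Gamma=\rho_k$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:gamma}]
Take $m=2k$, $\pi(x;x')=x$, $\pi'(x;x')=x'$ and $g=g'=\psi$. Then $\Gamma=\gamma_k$ and $\cU^{(1)}_{m}=\cU^{(2)}_k$.
\end{pf}

\section{Extensions.}
\label{s:ext}

Section~5 of \cite{jn} allows variable coefficients and other pair potentials. So does our proof. With $D=-i\nabla$, and with $\cD$ as in the proof of Lemma~\ref{l:form}, let
\[
\widetilde H\ =\ \sum_{|\alpha|\le2}c_\alpha(X)\,D^\alpha\ +\ \sum_{\delta\in\cD}V_\delta\bigl(\delta(X)\bigr),
\]
where the $c_\alpha:\R^{3N}\to\C$ and the $V_\delta:\R^3\setminus\{0\}\to\C$ are real analytic. We assume that there are constants $\kappa,\Lambda>0$ and a function $\mu>0$, bounded as a multiplication operator from $\rW^{1,2}(\R^3)$ to $\rL^2(\R^3)$, such that
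\begin{gather}
\Bigl|\Re\sum_{|\alpha|=2}c_\alpha(X)\,\xi^\alpha\Bigr|\ge\kappa|\xi|^2,\qquad
|\partial^\beta c_\alpha(X)|\le\Lambda^{1+|\beta|}\,|\beta|!\,,\label{eq:hyp-c}\\
|t|^{|\beta|}\,|\partial^\beta V_\delta(t)|\le\Lambda^{1+|\beta|}\,|\beta|!\;\mu(t)\,,\label{eq:hyp-V}
\end{gather}
for all $X,\xi\in\R^{3N}$, $t\ne0$, and all multi-indices $\beta$. The pair potentials of \cite{jn} satisfy \eqref{eq:hyp-V}. Ellipticity and analyticity of the coefficients are left implicit in Section~5 of \cite{jn}; we assume them in the form \eqref{eq:hyp-c}.

\begin{theorem}\label{th:ext}
Let $\tilde\psi\in\rW^{2,2}(\R^{3N})$ satisfy $\widetilde H\tilde\psi=0$. Then Theorems~\ref{th:current}, \ref{th:rho} and~\ref{th:gamma} hold with $\tilde\psi$ in place of $\psi$.
\end{theorem}

\begin{pf}
The real part in \eqref{eq:hyp-c} has a constant sign for $\xi\neq0$. Changing $\widetilde H$ into $-\widetilde H$ if necessary, we can write $\widetilde H=-\nabla\cdot G\nabla+S$. Here $G$ is a complex symmetric matrix function with $\Re(\overline\zeta\cdot G\zeta)\ge\kappa|\zeta|^2$ for $\zeta\in\C^{3N}$, and $S=b\cdot\nabla+c_0+\sum_\delta V_\delta\circ\delta$ is bounded from $\cW$ to $\rL^2$. The entries of $G$ and $b$ obey the same derivative bounds as the $c_\alpha$, with a larger $\Lambda$. We now use the form
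\[
q(w,u)\ =\ \langle\nabla w,G\nabla u\rangle+\langle w,Su\rangle\,.
\]
The proof of Lemma~\ref{l:tube} gives $\Re\,q(u,u)\ge(\kappa-2rc)\|u\|_\cW^2$ on $\cW_T$, where $c$ is the norm of $S-\kappa:\cW\to\rL^2$. For small $r$, this is what the Lax--Milgram lemma requires.

Let $f$ be $c_0$ or an entry of $G$ or $b$. By \eqref{eq:hyp-c} and \eqref{eq:hyp-V}, there is $\varepsilon\in\,]0;1[$ such that $f$ is the sum of its Taylor series on the ball of radius $\varepsilon$ about any point, and $V_\delta$ is the sum of its Taylor series on the ball of radius $\varepsilon|t|$ about any $t\ne0$. For small $a$, using \eqref{eq:delta}, we get
\[
f\circ\Phi_a=\sum_\beta\frac{\partial^\beta f}{\beta!}\,(\Phi_a-\mathrm{id})^\beta,\qquad
\frac{V_\delta\circ\delta\circ\Phi_a}{\mu\circ\delta}=\sum_\beta\frac{|\delta|^{|\beta|}\,(\partial^\beta V_\delta)\circ\delta}{\beta!\;\mu\circ\delta}\;\theta_a^\beta\,.
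\]
In both series, the $\rL^\infty$-norms of the coefficients grow at most geometrically in $|\beta|$, while $\Phi_a-\mathrm{id}$ and $\theta_a$ are linear in $a$ with bounded coefficients. Both maps are thus analytic at $0$ with values in $\rL^\infty$. Lemma~\ref{l:form} follows as before, with $\mu\circ\delta$ in place of $|\delta|^{-1}$.

Finally, $\tilde\psi$ is smooth on $\cU^{(1)}_N$, as a solution there of an elliptic equation with smooth coefficients (cf.\ \cite{h}, Corollary~8.3.2). The proof of Proposition~\ref{p:key} and the arguments of Section~\ref{s:proof} now apply without change.
\end{pf}

\end{document}
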